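\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Random data wave equations and a Monge--Amp\`ere multiplier]{Almost sure global well-posedness for defocusing wave equations on $\bR^3$ via a Monge--Amp\`ere multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure global well-posedness for the defocusing wave equation of power $\rho$ on $\bR^3$ with Wiener-randomized data in $H^s\times H^{s-1}$, for every $3<\rho\le5$ in a range of $s$ that extends below the known threshold $\frac{\rho-3}{\rho-1}$. The threshold is halved for $\rho\le\frac72$, and it drops from $\frac12$ to $\frac25$ for the energy-critical equation. The proof rests on a new Morawetz estimate, whose weight solves a space-time Monge--Amp\`ere equation determined by the solution.
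\end{abstract}

\maketitle

\section{Introduction}

We study complex-valued solutions of the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{aligned}
-u_{tt}+\Delta u&=|u|^{\rho-1}u\quad\text{on }\bR\times\bR^3,\\
(u,u_t)|_{t=0}&=(f_1,f_2)\in\cH^s:=H^s(\bR^3)\times H^{s-1}(\bR^3),
\end{aligned}\right.
\end{equation}
where $3\le\rho\le5$. Our main result states that randomized data almost surely lead to unique global solutions as soon as $s$ exceeds
\begin{equation}\label{threshold}
s_*(\rho)=\begin{cases}
\dfrac{\rho-3}{2(\rho-1)},&3\le\rho\le\frac72,\\[3mm]
\dfrac{2\rho^2-3\rho-11}{(\rho-1)(2\rho+5)},&\frac72<\rho\le5.
\end{cases}
\end{equation}

\medskip

The scaling-critical regularity of \eqref{ivp} is $s_c=\frac32-\frac2{\rho-1}$. The problem is locally well-posed above $s_c$ \cite{LS} and ill-posed below it \cite{CCT}. Following Bourgain \cite{B96} and Burq and Tzvetkov \cite{BT1}, one can nevertheless solve it for typical data of lower regularity. L\"uhrmann and Mendelson \cite{LM1} randomized the data at unit scale in frequency space. Using the probabilistic high-low method of Colliander and Oh \cite{CO}, they proved almost sure global existence for $3\le\rho<5$ and
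\[
s>\frac{\rho^3+5\rho^2-11\rho-3}{9\rho^2-6\rho-3}.
\]

\medskip

Later improvements are based on estimating the energy of the nonlinear part of the solution. Burq and Tzvetkov \cite{BT2} introduced this approach for the cubic equation on $\bT^3$, where it reaches $s\ge0$, and Pocovnicu \cite{Po} used it for the energy-critical equation in dimensions four and five. Oh and Pocovnicu \cite{OP} treated $\rho=5$ on $\bR^3$ for $s>\frac12$. For $3<\rho<5$ the range became $s>\frac{\rho-1}{\rho+1}$ in \cite{LM2}, then $s>\frac{\rho-3}{\rho-1}$ in the work of Sun and Xia \cite{SX} on $\bT^3$, and finally $s\ge\frac{\rho-3}{\rho-1}$ on both $\bT^3$ and $\bR^3$ in the work of Latocca \cite{La}. As far as we know, \cite{La} and \cite{OP} are the best previous results for this randomization. For $\rho=5$, radial data and a different, radial randomization, Bringmann \cite{Br} proved almost sure scattering for all $s>0$.

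\medskip

We use the randomization of \cite{LM1}; see also \cite{ZF,BOP}. Let $\eta\ge0$ be a smooth function supported in $\{|\xi|\le2\}$ with $\sum_{k\in\bZ^3}\eta(\xi-k)=1$, and let $P_k$ be the Fourier multiplier with symbol $\eta(\xi-k)$. Let $\{(h_k,l_k)\}_{k\in\bZ^3}$ be independent pairs of real, mean-zero random variables on a probability space $(\Omega,\mathcal A,\mathbb P)$ such that, for some $c>0$,
\begin{equation}\label{subgaussian}
\mathbb E\,e^{\gamma h_k}\le e^{c\gamma^2},\qquad \mathbb E\,e^{\gamma l_k}\le e^{c\gamma^2}\qquad(\gamma\in\bR,\ k\in\bZ^3).
\end{equation}
The randomization of $f=(f_1,f_2)\in\cH^s$ and its free evolution are
\begin{equation}\label{randomization}
\begin{gathered}
f^\omega=(f_1^\omega,f_2^\omega)=\Bigl(\sum_kh_k(\omega)P_kf_1,\ \sum_kl_k(\omega)P_kf_2\Bigr),\\
u_f^\omega=\cos(t|\nabla|)f_1^\omega+\frac{\sin(t|\nabla|)}{|\nabla|}f_2^\omega.
\end{gathered}
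\end{equation}

\begin{theorem}\label{thm:main}
Let $3\le\rho\le5$, $s_*(\rho)<s<1$ and $f\in\cH^s$. Define $f^\omega$ and $u_f^\omega$ by \eqref{randomization}, with random variables satisfying \eqref{subgaussian}. For almost every $\omega\in\Omega$, equation \eqref{ivp} with initial data $f^\omega$ has a unique global solution in the class
\begin{equation}\label{class}
(u,u_t)\in(u_f^\omega,\partial_tu_f^\omega)+C(\bR;\cH^1),\qquad u\in L^\rho_{\mathrm{loc}}\bigl(\bR;L^{2\rho}(\bR^3)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
We have $s_*(\rho)<\frac{\rho-3}{\rho-1}$ for every $3<\rho\le5$. For example:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\rho&7/2&4&9/2&5\\ \hline
\text{threshold of \cite{SX,La,OP}}&1/5&1/3&3/7&1/2\\
s_*(\rho)&1/10&3/13&16/49&2/5
\end{array}
\]
Randomness enters the proof only through Lemma \ref{lem:averaging}. The theorem therefore holds equally for the real-valued Wiener randomization of \cite{OP,La}.
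\end{remark}

The new ingredient is a space-time estimate which gains half a power of $|u|$ over the conserved energy
\[
E(u)=\int_{\bR^3}\frac12|u_t|^2+\frac12|\nabla u|^2+\frac1{\rho+1}|u|^{\rho+1}\,dx.
\]
We need it for a forced equation (Lemma \ref{lem:morawetz}). Without forcing it reads as follows.

\begin{theorem}\label{thm:morawetz}
Let $3\le\rho\le5$ and $T\ge1$. The solution of \eqref{ivp} with data $(f_1,f_2)\in\cH^2$ satisfies
\[
\int_0^T\!\!\int_{\bR^3}|u|^{\rho+\frac32}\,dx\,dt\le C(\rho,T)\bigl(1+\|f_1\|_{L^2}^2+E(u)\bigr)^{1+\frac1{2(\rho+1)}}.
\]
\end{theorem}

The power of the energy is optimal. To see this, take data $(\lambda\zeta,0)$ with $\lambda\to\infty$, where $\zeta\in C_c^\infty$ equals $1$ on $\{|x|\le T+1\}$; on $[0,T]\times\{|x|\le1\}$ the solution then solves an ordinary differential equation.

\medskip

As in the interaction Morawetz estimate \cite{CKSTT}, our multiplier depends on the solution. The idea of testing a conserved tensor against the gradient of a solution to a Monge--Amp\`ere equation is taken from Serre's compensated integrability \cite{Se1}. That theory requires a positive semi-definite tensor, which the stress-energy tensor of the wave equation is not; see \cite[Section 4.1]{Se2}. We show that the indefinite part still has a favorable sign after integration, provided that the right-hand side of the Monge--Amp\`ere equation is affine in $|u|^2$. The underlying computation is a Lorentzian variant of an identity of Kolesnikov \cite{Ko} for the Fisher information. We combine the resulting estimate with three known devices: placing the low frequencies of the data in the finite-energy part \cite{BT2}, integrating by parts onto the free wave \cite{OP}, and splitting the nonlinearity according to amplitude \cite{SX}.

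\begin{remark}
One would like to reach all $s>0$, where almost sure local well-posedness is known (see \cite{OP} for $\rho=5$). We do not achieve this for any $\rho>3$, and we do not claim that \eqref{threshold} is sharp. For $\rho\le\frac72$ our argument uses the $L^{2(\rho-1)}_{t,x}$ norm of the nonlinear part, which we bound by the best possible power of its energy. Further progress in that range thus seems to require a better approximation of the rough part than a free wave. We do not address scattering.
\end{remark}

\noindent{\it Notation:} We write $F(u)=|u|^{\rho-1}u$, $\Box=-\partial_t^2+\Delta$, $D=(\partial_t,\nabla)$ and $v[t]=(v(t),v_t(t))$. The operator $\dv$ is the space-time divergence. We identify $\bC$ with $\bR^2$ and set $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. For dyadic $M\ge1$, $\Pi_M$ is the smooth Littlewood--Paley projection, with $\Pi_1$ covering the frequencies $|\xi|\lesssim1$, and $\Pi_{\le N}=\sum_{M\le N}\Pi_M$.

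\medskip

\noindent{\it Organization of the paper:} Section \ref{sec:prelim} collects standard tools, and Section \ref{sec:avg} contains the bounds on the random free wave. The multiplier is constructed in Section \ref{sec:multiplier}. Theorems \ref{thm:main} and \ref{thm:morawetz} are proved in Sections \ref{sec:main} and \ref{sec:morawetz}.

\section{Deterministic and probabilistic preliminaries}\label{sec:prelim}

\subsection{Deterministic preliminaries}

For an interval $I=[t_0,t_1]\subset[0,T]$ let $W(I)=L^\rho_tL^{2\rho}_x(I\times\bR^3)$. Let $S(I)$ be the space of $v\in W(I)$ with $v[\cdot]\in C(I;\cH^1)$, with its natural norm. The pair $(\frac{2\rho}{\rho-3},2\rho)$ is Strichartz-admissible at regularity $1$, and $\frac{2\rho}{\rho-3}\ge\rho$. The Strichartz estimates \cite{KT} and H\"older's inequality therefore give
\begin{gather}
\|v\|_{S(I)}\lesssim_T\|v[t_0]\|_{\cH^1}+\|\Box v\|_{L^1_tL^2_x},\label{strichartz}\\
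\|F(u)-F(\tilde u)\|_{L^1_tL^2_x}\lesssim\|u-\tilde u\|_{W(I)}\bigl(\|u\|_{W(I)}+\|\tilde u\|_{W(I)}\bigr)^{\rho-1}.\label{difference}
\end{gather}

\begin{proposition}[Global theory in the energy space]\label{prop:global}
Let $3\le\rho\le5$. For $f\in\cH^1$, problem \eqref{ivp} has a global solution with conserved energy, and $\|u\|_{S([0,T])}\le C(\rho,T,R)$ whenever $\|f\|_{\cH^1}\le R$. If $f\in\cH^2$, then $u[\cdot]\in C(\bR;\cH^2)$.
\end{proposition}

See \cite{GV} for $\rho<5$ and \cite{SS,BG,Na,Ta} for $\rho=5$; these arguments apply to real-valued and complex-valued solutions alike. The last assertion is the usual persistence of regularity.

\begin{lemma}[Stability]\label{lem:stability}
Given $R,T>0$, there exist $\varepsilon,C>0$ with the following property. Let $I=[t_0,t_1]\subset[0,T]$, let $\tilde v\in S(I)$ solve $\Box\tilde v=F(\tilde v+\tilde z)$, and suppose that
\[
\|\tilde v+\tilde z\|_{W(I)}\le R,\qquad\|z-\tilde z\|_{W(I)}\le\varepsilon.
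\]
Then $\Box v=F(v+z)$ has a solution $v\in S(I)$ with $v[t_0]=\tilde v[t_0]$, and $\|v-\tilde v\|_{S(I)}\le C\|z-\tilde z\|_{W(I)}$. Moreover, for any $z\in W(I)$, solutions in $S(I)$ are uniquely determined by their data.
\end{lemma}

\begin{proof}
Divide $I$ into $O_{R,T}(1)$ intervals on which the $W$-norm of $\tilde v+\tilde z$ is less than a small constant depending on $T$. On such an interval $J=[a,a']$, \eqref{strichartz} and \eqref{difference} show that the Duhamel map for $v-\tilde v$ is a contraction on the ball in $S(J)$ of radius
\[
C_T\bigl(\|(v-\tilde v)[a]\|_{\cH^1}+\|z-\tilde z\|_{W(I)}\bigr),
\]
provided that this radius is small. For small $\varepsilon$ we can pass through all the intervals in turn. Uniqueness follows from the same two inequalities on short intervals.
\end{proof}

We also need the solvability of the periodic Monge--Amp\`ere equation \cite{Li}; see also \cite{CL}.

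\begin{proposition}\label{prop:MA}
Let $\bT_L=(\bR/L\bZ)^4$, and let $g\in C^\infty(\bT_L)$ be positive with mean value $1$. Then there is a real-valued $\varphi\in C^\infty(\bT_L)$ such that $\mathrm{Id}+D^2\varphi$ is positive definite and $\det(\mathrm{Id}+D^2\varphi)=g$.
\end{proposition}

\subsection{Probabilistic preliminaries}

By \cite[Lemma 3.1]{BT1}, assumption \eqref{subgaussian} implies
\begin{equation}\label{khinchin}
\Bigl\|\sum_kc_kh_k\Bigr\|_{L^q(\Omega)}\lesssim\sqrt q\,\|c\|_{\ell^2}\qquad(2\le q<\infty),
\end{equation}
and likewise for $l_k$. As in \cite{LM1}, we use this together with the unit-scale Bernstein inequality
\begin{equation}\label{bernstein}
\|P_k\phi\|_{L^q(\bR^3)}\lesssim\|P_k\phi\|_{L^2(\bR^3)}\qquad(2\le q\le\infty),
\end{equation}
which holds uniformly in $k$.

\section{Averaging effects for the randomized initial data}\label{sec:avg}

\begin{lemma}\label{lem:averaging}
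Let $0<\sigma<s<1$, $f\in\cH^s$ and $T\ge1$, and set $z_M=\Pi_Mu_f^\omega$. Almost surely $f^\omega\in\cH^s$, and there is $C_0=C_0(\omega)<\infty$ such that, on $[0,T]\times\bR^3$ and for all dyadic $M\ge1$,
\begin{equation}\label{zbounds}
\|z_M\|_{L^\infty_tL^2_x}+\|z_M\|_{L^\infty_{t,x}}+M^{-1}\|Dz_M\|_{L^\infty_{t,x}}\le C_0M^{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathbb E\|f^\omega\|_{\cH^s}^2\lesssim\|f\|_{\cH^s}^2$, and the first term in \eqref{zbounds} is bounded by $C_TM^{-s}\|f^\omega\|_{\cH^s}$. Now fix $q>4$ with $4/q<s-\sigma$. Apply \eqref{khinchin} at each point $(t,x)$, followed by Minkowski's inequality, \eqref{bernstein} and Plancherel's theorem. For $j=0,1,2$ this gives
\begin{align*}
\|D^jz_M\|_{L^q_\omega L^q_{t,x}}
&\lesssim_{q,T}M^j\Bigl(\sum_k\|\Pi_MP_kf_1\|_{L^2}^2+M^{-2}\|\Pi_MP_kf_2\|_{L^2}^2\Bigr)^{1/2}\\
&\lesssim M^{j-s}\|f\|_{\cH^s}.
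\end{align*}
Sobolev's inequality on space-time cubes of side $1/M$ yields
\[
\|\phi\|_{L^\infty_{t,x}}\lesssim M^{4/q}\bigl(\|\phi\|_{L^q_{t,x}}+M^{-1}\|D\phi\|_{L^q_{t,x}}\bigr).
\]
Hence $\sum_MM^\sigma(\|z_M\|_{L^\infty_{t,x}}+M^{-1}\|Dz_M\|_{L^\infty_{t,x}})$ has finite expectation.
\end{proof}

\section{A multiplier adapted to the solution}\label{sec:multiplier}

In this section all integrals and norms are taken over the space-time torus $\bT_L$, and implicit constants depend only on $L$. Indices run from $0$ to $3$, with $x^0=t$, and repeated indices are summed. We set $m=\diag(-1,1,1,1)$ and $\partial^i=m^{ij}\partial_j$, so that $\Box=\partial^i\partial_i$.

\begin{proposition}\label{prop:multiplier}
Let $3\le\rho\le5$. Let $w\in H^1(\bT_L)$ be continuous and not identically zero, with $\Box w\in L^2$. There are a smooth real vector field $X$ and a real Lipschitz function $\psi$ such that, with
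\[
\cM w=X\cdot Dw+\psi w,\qquad b=\psi-\frac{\dv X}{\rho+1},
\]
the following estimates hold:
\begin{gather}
|X|\lesssim1,\qquad1+|\psi|+|\dv X|+\Bigl(\frac{|w|}{\|w\|_{L^2}}\Bigr)^{1/2}\lesssim b,\label{mult1}\\
\|bw\|_{L^2}+\|\cM w\|_{L^2}\lesssim\|w\|_{H^1},\label{mult2}\\
\int\langle\Box w,\cM w\rangle\le C\|w\|_{H^1}^2.\label{mult3}
\end{gather}
\end{proposition}

We first derive two inequalities for the Monge--Amp\`ere equation. Let $g$ and $\varphi$ be as in Proposition \ref{prop:MA}, and set
\[
A=\mathrm{Id}+D^2\varphi,\qquad B=A^{-1},\qquad\ell=\log g,\qquad\tau=m^{ij}A_{ij}=2+\Box\varphi.
\]
On every closed line in the $i$-th coordinate direction, $\partial_i\varphi$ vanishes somewhere and has derivative at least $-1$. Therefore
\begin{equation}\label{gradient}
|\partial_i\varphi|\le L.
\end{equation}
We introduce the scalar functions
\[
K=A_{ij}\,\partial^i\ell\,\partial^j\ell,\qquad Y=\partial^i\tau\,\partial_i\ell,\qquad Z=B^{ij}\,\partial_i\tau\,\partial_j\tau.
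\]
By Cauchy--Schwarz, $|Y|\le\sqrt{KZ}$.

Since $A$ is positive definite, at any given point there is a linear change of coordinates that preserves $m$ and turns $A$ into $\diag(\lambda_0,\dots,\lambda_3)$ with all $\lambda_i>0$. We call this a \emph{diagonal frame}. The change has determinant $\pm1$, so that
\[
g=\lambda_0\lambda_1\lambda_2\lambda_3,\qquad\tau=-\lambda_0+\lambda_1+\lambda_2+\lambda_3.
\]

\begin{lemma}\label{lem:MA}
With $a=\tr A$, we have
\begin{gather}
\int g\,(K+Y)\ge\frac12\int g\,Z,\label{key}\\
\int g\,a^2\lesssim\int g\,(1+|D\ell|^2).\label{hessian}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\log\det A=\ell$ twice gives
\[
\partial_k\partial_l\ell=B^{ij}\partial_i\partial_jA_{kl}-\tr(B\,\partial_kA\,B\,\partial_lA).
\]
The matrix $gB$ is the cofactor matrix of the Jacobian of $x\mapsto x+D\varphi$, so $\partial_i(gB^{ij})=0$. Multiply the last display by $-gH^{kl}$, where $H$ is a smooth symmetric matrix field, and integrate by parts. We obtain
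\begin{equation}\label{identity}
\begin{split}
&\int g\bigl(H^{kl}\partial_k\ell\,\partial_l\ell+\partial_kH^{kl}\,\partial_l\ell\bigr)\\
&\qquad=\int g\bigl(B^{ij}\partial_iH^{kl}\,\partial_jA_{kl}+H^{kl}\tr(B\,\partial_kA\,B\,\partial_lA)\bigr).
\end{split}
\end{equation}

First take $H=mAm$. Then $\partial_kH^{kl}=\partial^l\tau$, so the left side of \eqref{identity} is $\int g(K+Y)$. Write the right side as $\int gQ$. The function $Q$ is a full contraction of tensors and may be evaluated in a diagonal frame. Let $\epsilon_i=m_{ii}$, and let $\varphi_{ijk}$ denote the third derivatives of $\varphi$ in that frame. Symmetrizing in $j$ and $k$, we find
\[
Q=\sum_{i,j,k}\Bigl(\frac{\epsilon_j\epsilon_k}{\lambda_i}+\frac{\lambda_k}{\lambda_i\lambda_j}\Bigr)\varphi_{ijk}^2
=\sum_{i,j,k}\frac{(\epsilon_j\lambda_j+\epsilon_k\lambda_k)^2}{2\lambda_i\lambda_j\lambda_k}\,\varphi_{ijk}^2.
\]
Keeping only the terms with $j=k$ gives
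\[
Q\ge2\sum_{i,j}\frac{\varphi_{ijj}^2}{\lambda_i}\ge\frac12\sum_i\frac1{\lambda_i}\Bigl(\sum_j\epsilon_j\varphi_{ijj}\Bigr)^2=\frac Z2.
\]
This proves \eqref{key}.

Next take $H=\mathrm{Id}$, and put $G_k=A^{-1/2}(\partial_kA)A^{-1/2}$. Then \eqref{identity} reads $\int g|D\ell|^2=\int g\sum_k|G_k|^2$, with the Hilbert--Schmidt norm on the right. Since $|\partial_ka|=|\tr(AG_k)|\le a|G_k|$, it follows that
\[
\int g\,\frac{|Da|^2}{a^2}\le\int g|D\ell|^2.
\]
Using $a=4+\dv D\varphi$ and \eqref{gradient}, we conclude that
\begin{align*}
\int ga^2&=4\int ga-\int g\,D\varphi\cdot(aD\ell+Da)\\
&\lesssim\Bigl(\int ga^2\Bigr)^{1/2}\Bigl(\int g(1+|D\ell|^2)\Bigr)^{1/2},
\end{align*}
which is \eqref{hessian}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multiplier}]
By homogeneity we may assume $\|w\|_{L^2}=1$. Suppose first that $w$ is smooth. Put $n=1+|w|^2$ and apply Proposition \ref{prop:MA} to $g=n/(1+L^{-4})$. Define
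\[
\nu=g^{1/4},\qquad\chi=\tfrac38(\nu-\tau)_+,\qquad X^i=\partial^i\varphi,\qquad\psi=\tfrac12\tau+\chi.
\]

\medskip
\noindent{\bf Proof of \eqref{mult1}.}
The bound on $X$ is \eqref{gradient}. Since $\dv X=\tau-2$, we have
\[
b=\theta\tau+\chi+\tfrac2{\rho+1},\qquad\theta=\tfrac12-\tfrac1{\rho+1}\in\bigl[\tfrac14,\tfrac13\bigr].
\]
If $\tau\ge0$, then $\theta\tau+\chi\ge\theta\max(\tau,\nu)$. If $\tau<0$, then $\theta\tau+\chi=\frac38\nu+(\frac38-\theta)|\tau|$. Thus $b\sim1+\nu+|\tau|$, and \eqref{mult1} follows because $\nu\gtrsim|w|^{1/2}$.

\medskip
\noindent{\bf Proof of \eqref{mult2}.}
We have $\nu+|\tau|\lesssim a$ and $g|D\ell|^2\le4|Dw|^2$. Hence \eqref{hessian} gives
\begin{equation}\label{bbound}
\|b(1+|w|)\|_{L^2}\lesssim\|w\|_{H^1}.
\end{equation}
Together with \eqref{mult1}, this implies \eqref{mult2}.

\medskip
\noindent{\bf Proof of \eqref{mult3}.}
Let $S^{ij}=\langle\partial^iw,\partial^jw\rangle$. Integration by parts gives
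\begin{align*}
\int\langle\Box w,X\cdot Dw\rangle&=\int-A_{ij}S^{ij}+|Dw|^2+\tfrac12(\tau-2)\,m_{ij}S^{ij},\\
\int\langle\Box w,\psi w\rangle&=\int-\psi\,m_{ij}S^{ij}-\tfrac12\,n\,\partial^i\psi\,\partial_i\ell.
\end{align*}
Since $|Dw|^2-m_{ij}S^{ij}=2|w_t|^2$, the sum is
\begin{equation}\label{bulk}
\int\langle\Box w,\cM w\rangle=2\int|w_t|^2-\int\Bigl[(A+\chi m)_{ij}S^{ij}+\tfrac12\,n\,\partial^i\psi\,\partial_i\ell\Bigr].
\end{equation}
We show that the last integral is nonnegative.

In a diagonal frame, the arithmetic-geometric mean inequality gives $\nu\le\frac14\sum_i\lambda_i$. Therefore
\begin{equation}\label{lambda0}
\tfrac32\nu-\tau\le\tfrac{11}8\lambda_0,\qquad\lambda_0\,\partial^i\ell\,\partial_i\ell\ge-K.
\end{equation}
In particular $0\le\chi\le\lambda_0$, so $A+\chi m$ is positive semi-definite. For every covector $\xi$ we have
\[
(\xi_i\partial^in)^2=4\langle w,\xi_i\partial^iw\rangle^2\le4n\,\xi_i\xi_jS^{ij},
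\]
so the matrix $S^{ij}-\frac n4\partial^i\ell\,\partial^j\ell$ is positive semi-definite as well. The bracket in \eqref{bulk} is thus at least $\frac n4J$, where
\[
J=K+Y+\chi\,\partial^i\ell\,\partial_i\ell+2\,\partial^i\chi\,\partial_i\ell.
\]
We claim that, almost everywhere,
\begin{equation}\label{pointwise}
J\ge\tfrac13\bigl(K+Y-\tfrac12Z\bigr).
\end{equation}
Almost everywhere on $\{\tau\ge\nu\}$ we have $J=K+Y$. There the difference of the two sides of \eqref{pointwise} is $\frac16(4K+4Y+Z)$, which is nonnegative since $|Y|\le\sqrt{KZ}$. On $\{\tau<\nu\}$ we have $D\chi=\frac38(\frac\nu4D\ell-D\tau)$ and $\frac32\nu-\tau>0$, so \eqref{lambda0} gives
\[
J=K+\tfrac14Y+\tfrac38\bigl(\tfrac32\nu-\tau\bigr)\partial^i\ell\,\partial_i\ell\ge\tfrac{31}{64}K+\tfrac14Y.
\]
There the difference is at least $\frac{29}{192}K-\frac1{12}Y+\frac16Z$, which is again nonnegative. This proves \eqref{pointwise}. As $n$ is a constant multiple of $g$, \eqref{key} yields $\int nJ\ge0$, and \eqref{mult3} follows.

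\medskip
\noindent{\bf Removal of the smoothness assumption.}
For general $w$ and small $\varepsilon>0$, mollify to obtain a smooth $w'$ with $\|w'\|_{L^2}=1$ and
\[
\|w-w'\|_{H^1}+\|w-w'\|_{L^\infty}+\|\Box(w-w')\|_{L^2}\le\varepsilon.
\]
We use the $X$ and $\psi$ associated with $w'$. Since $|w|\le1+|w'|$, estimates \eqref{mult1} and \eqref{bbound} for $w'$ imply \eqref{mult1} and \eqref{mult2} for $w$. They also give $\|\cM(w-w')\|_{L^2}\lesssim\varepsilon\|w\|_{H^1}$. The left sides of \eqref{mult3} for $w$ and $w'$ therefore differ by $O\bigl(\varepsilon(1+\|\Box w\|_{L^2})\|w\|_{H^1}\bigr)$, which is acceptable for small $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem is a consequence of the following deterministic statement.

\begin{proposition}\label{prop:main}
Let $3\le\rho\le5$, $s_*(\rho)<\sigma<1$ and $T\ge1$. Let $u_0$ be the free wave with data $f\in\cH^\sigma$, and suppose that the functions $z_M=\Pi_Mu_0$ satisfy \eqref{zbounds}. Then \eqref{ivp} has a unique solution $u\in u_0+S([0,T])$.
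\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\sigma\in(s_*(\rho),s)$. By Lemma \ref{lem:averaging}, almost surely $f^\omega$ satisfies the hypotheses of Proposition \ref{prop:main} for all positive integers $T$. By \eqref{zbounds}, $u_f^\omega\in W([0,T])$, so $u_f^\omega+S([0,T])$ is the class \eqref{class} on $[0,T]$. The solutions for different $T$ agree by uniqueness. Negative times are handled by time reversal.
\end{proof}

For the rest of this section, implicit constants may depend on $\rho$, $\sigma$, $T$ and $C_0$. Define
\[
(\alpha,\beta)=\begin{cases}(0,\ \rho-3),&3\le\rho\le\frac72,\\[1mm]
\bigl(\frac{2\rho-7}{2\rho-1},\ \frac{2\rho-4}{2\rho-1}\bigr),&\frac72<\rho\le5.\end{cases}
\]
Then $0\le\beta\le\frac23$, and \eqref{threshold} can be written as $s_*(\rho)=\frac{\alpha(\rho+1)+\beta}{\rho+1+\beta}$. The condition $\sigma>s_*(\rho)$ is therefore equivalent to
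\begin{equation}\label{delta}
\delta:=\sigma-\alpha-\frac{\beta(1-\sigma)}{\rho+1}>0.
\end{equation}
In particular $\sigma>\alpha$.

We need two a priori estimates, whose proofs are postponed to the end of the section. Both concern the following setting. Let $I=[0,t_1]$ with $0<t_1\le T$, and let $N$ be dyadic. Let $z=\sum_{M>N}z_M$ be a finite sum of smooth functions satisfying \eqref{zbounds}, and let $v[\cdot]\in C(I;\cH^2)$ solve
\begin{equation}\label{forced}
\Box v=F(v+z).
\end{equation}
We set
\[
\cE=1+\sup_{t\in I}\bigl(\|v(t)\|_{L^2}^2+E(v(t))\bigr),\qquad
\cK=1+\frac1\cE\int_I\!\int_{\bR^3}|v|^{\rho+\frac32}.
\]
Both quantities are finite, since $H^2(\bR^3)\subset L^2\cap L^\infty$.

\begin{lemma}\label{lem:forcing}
Let $X$ be a smooth real vector field on $I\times\bR^3$, and let $\psi$ and $b\ge0$ be bounded real functions, such that
\begin{equation}\label{hyp}
|X|\lesssim1,\qquad|\psi|+|\dv X|\lesssim1+b,\qquad\|bv\|_{L^2(I\times\bR^3)}^2\lesssim\cE.
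\end{equation}
Then
\[
\Bigl|\int_I\!\int_{\bR^3}\langle F(v+z)-F(v),X\cdot Dv+\psi v\rangle\Bigr|
\lesssim N^{\alpha-\sigma}\cK^\beta\cE+N^{-\sigma}\int_I\!\int_{\bR^3}b|v|^{\rho+1}.
\]
\end{lemma}

\begin{lemma}\label{lem:morawetz}
Put $\Lambda=\cE^{\frac1{2(\rho+1)}}$. There is $N_0=N_0(\rho,\sigma,T,C_0)$ such that, if $N\ge N_0$ and $N^{\alpha-\sigma}\Lambda^\beta\le1$, then $\cK\lesssim\Lambda$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $N<n$ be dyadic, and let $u^n$ be the global solution with data $\Pi_{\le n}f\in\cH^2$ given by Proposition \ref{prop:global}. Set
\[
z^n=\sum_{N<M\le n}z_M,\qquad v^n=u^n-z^n.
\]
Then $v^n$ solves \eqref{forced} with $z=z^n$, and $v^n[0]=\Pi_{\le N}f$.

\medskip
\noindent{\bf Step 1: a uniform energy bound.}
Write $v=v^n$, and let $\cE(t)$ be the quantity $\cE$ for the interval $[0,t]$. We have $\|v[0]\|_{\cH^1}\lesssim N^{1-\sigma}\|f\|_{\cH^\sigma}$, and $\|v(0)\|_{L^{\rho+1}}\lesssim1$ by \eqref{zbounds}. Hence there is $C_1$, independent of $N$ and $n$, such that
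\[
1+2\|v(0)\|_{L^2}^2+(1+4T^2)E(v(0))\le C_1N^{2-2\sigma}.
\]
Suppose that $\cE(t_1)\le4C_1N^{2-2\sigma}$ for some $t_1\le T$. For $0<t\le t_1$, the quantity $\Lambda$ associated with $[0,t]$ then satisfies
\[
N^{\alpha-\sigma}\Lambda^\beta\le(4C_1)^{\frac\beta{2(\rho+1)}}N^{-\delta}
\]
by \eqref{delta}. If $N$ is large, Lemma \ref{lem:morawetz} applies and gives $\cK\lesssim\Lambda$. We now use the energy identity and Lemma \ref{lem:forcing} with $X=\partial_t$ and $\psi=b=0$:
\[
E(v(t))-E(v(0))=-\int_0^t\!\int_{\bR^3}\langle F(v+z^n)-F(v),v_t\rangle\le C_2N^{-\delta}\cE(t_1),
\]
where $C_2$ is independent of $N$, $n$ and $t_1$. Since $\|v(t)\|_{L^2}^2\le2\|v(0)\|_{L^2}^2+4T^2\sup_{[0,t]}E(v)$, it follows that
\[
\cE(t_1)\le C_1N^{2-2\sigma}+(1+4T^2)C_2N^{-\delta}\cE(t_1).
\]
We fix $N$ so large that this implies $\cE(t_1)\le2C_1N^{2-2\sigma}$. As $\cE(t)$ is continuous and $\cE(0)\le C_1N^{2-2\sigma}$, the bound holds up to $t_1=T$. Thus
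\begin{equation}\label{energybound}
\sup_{n>N}\ \sup_{t\in[0,T]}\|v^n[t]\|_{\cH^1}<\infty.
\end{equation}

\medskip
\noindent{\bf Step 2: passage to the limit.}
We argue by perturbation, as in \cite{Po,OP}. By \eqref{zbounds}, $z^n$ converges in $L^\infty_tL^{2\rho}_x$ to $z^\infty=\sum_{M>N}z_M$. For $J=[a,a']\subset[0,T]$, let $\tilde v$ solve $\Box\tilde v=F(\tilde v)$ with $\tilde v[a]=v^n[a]$. Proposition \ref{prop:global} and \eqref{energybound} bound $\|\tilde v\|_{W(J)}$ independently of $n$ and $J$, while $\|z^n\|_{W(J)}\lesssim|J|^{1/\rho}$. If $|J|$ is small enough, independently of $n$, Lemma \ref{lem:stability} with $\tilde z=0$ bounds $\|v^n\|_{W(J)}$ uniformly. Summing over finitely many such intervals gives
\[
\sup_{n>N}\|v^n+z^n\|_{W([0,T])}<\infty.
\]
For $n$ large we may therefore apply Lemma \ref{lem:stability} on $[0,T]$ with $(\tilde v,\tilde z)=(v^n,z^n)$ and $z=z^\infty$. It produces a solution $v^\infty\in S([0,T])$ of $\Box v^\infty=F(v^\infty+z^\infty)$ with data $\Pi_{\le N}f$. Then $u=v^\infty+z^\infty$ solves \eqref{ivp}, and $u-u_0=v^\infty-\Pi_{\le N}u_0\in S([0,T])$. Uniqueness is the last assertion of Lemma \ref{lem:stability} with $z=u_0$.
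\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:forcing}]
All integrals and norms are over $I\times\bR^3$. By \eqref{hyp} and \eqref{zbounds},
\begin{equation}\label{basic}
\|X\cdot Dv+\psi v\|_{L^2}\lesssim\cE^{1/2},\qquad\|z\|_{L^r}\lesssim N^{-\sigma}\quad(2\le r\le\infty).
\end{equation}
Write $F(v+z)-F(v)=F'(v)z+R$, where $F'$ is the real Jacobian matrix of $F$ and $|R|\lesssim|v|^{\rho-2}|z|^2+|z|^\rho$. Since $2(\rho-2)\le\rho+1$, we have
\[
\|R\|_{L^2}^2\lesssim\int|z|^4(1+|v|^{\rho+1})+|z|^{2\rho}\lesssim N^{-4\sigma}\cE.
\]
The contribution of $R$ is therefore $O(N^{-2\sigma}\cE)$. We turn to $F'(v)z$.

\medskip
\noindent{\bf Case $3\le\rho\le\frac72$.}
Here $\rho+1\le2(\rho-1)\le\rho+\frac32$, and H\"older's inequality gives $\int|v|^{2(\rho-1)}\lesssim\cK^{2(\rho-3)}\cE$. Hence $\|F'(v)z\|_{L^2}\lesssim N^{-\sigma}\cK^{\rho-3}\cE^{1/2}$, which suffices by \eqref{basic}.

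\medskip
\noindent{\bf Case $\frac72<\rho\le5$.}
From $|v|^\rho\le|v|^2+|v|^{\rho+1}$ and \eqref{hyp} we get
\begin{equation}\label{lower}
\sup_{t\in I}\|v(t)\|_{L^\rho_x}^\rho\lesssim\cE,\qquad\int(1+b)|v|^\rho\lesssim\cE+\int b|v|^{\rho+1}.
\end{equation}
This handles $\int\langle F'(v)z,\psi v\rangle$. As $F$ is a gradient, $F'$ is symmetric, and the remaining term is
\[
\int\langle F'(v)z,X\cdot Dv\rangle=\sum_{M>N}\int\langle z_M,X\cdot D(F(v))\rangle.
\]
Fix $M$ and let $\lambda=(M\cK^{1/2})^{4/(2\rho-1)}$. Using a smooth cutoff in $|v|/\lambda$, split $F=F^\flat+F^\sharp$ so that
\[
|(F^\flat)'(v)|\lesssim|v|^{\rho-1}\mathbf 1_{|v|\le2\lambda},\qquad|F^\sharp(v)|\le|v|^\rho\mathbf 1_{|v|\ge\lambda}.
\]
For the first part, Cauchy--Schwarz gives
\[
\Bigl|\int\langle z_M,X\cdot D(F^\flat(v))\rangle\Bigr|\lesssim M^{-\sigma}\bigl(\lambda^{\rho-\frac72}\cK\cE\bigr)^{1/2}\cE^{1/2}=M^{\alpha-\sigma}\cK^\beta\cE.
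\]
For the second part we integrate by parts. By \eqref{lower}, the boundary terms at $t=0$ and $t=t_1$, and the term containing $\dv X$, are together
\[
O\Bigl(M^{-\sigma}\Bigl(\cE+\int b|v|^{\rho+1}\Bigr)\Bigr).
\]
The last term satisfies
\[
\Bigl|\int\langle X\cdot Dz_M,F^\sharp(v)\rangle\Bigr|\lesssim M^{1-\sigma}\lambda^{-3/2}\cK\cE=M^{\alpha-\sigma}\cK^\beta\cE.
\]
Since $\sigma>\alpha$, we may sum over dyadic $M>N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:morawetz}]
Extend $v$ to $I^*=[-1,T+1]$ by solving the \emph{unforced} equation $\Box v=F(v)$ backward from $t=0$ and forward from $t=t_1$. By Proposition \ref{prop:global}, $v[\cdot]\in C(I^*;\cH^2)$ and
\begin{equation}\label{extension}
\begin{gathered}
\Box v=F(v)+\mathbf 1_I\bigl(F(v+z)-F(v)\bigr),\\
\sup_{t\in I^*}\bigl(\|v(t)\|_{L^2}^2+E(v(t))\bigr)\lesssim\cE.
\end{gathered}
\end{equation}

Choose $0\le\zeta\le1$ in $C_c^\infty(U)$, where $U=(-1,T+1)\times(-1,2)^3$, with $\zeta=1$ on $[0,T]\times[0,1]^3$. For $j\in\bZ^3$ let $\zeta_j$ and $U_j$ be the spatial translates by $j$, and regard $w_j=\zeta_jv$ as a function on $\bT_L$ with $L=T+2$. By \eqref{extension} and H\"older's inequality on $U_j$,
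\begin{equation}\label{local}
\sum_j\|v\|_{H^1(U_j)}^2\lesssim\cE,\qquad\|w_j\|_{L^2}\lesssim\cE^{\frac1{\rho+1}}=\Lambda^2.
\end{equation}
Whenever $w_j\not\equiv0$, Proposition \ref{prop:multiplier} provides $X_j$, $\psi_j$, $b_j$ and $\cM_j$. Since $\|\Box w_j-\zeta_j\Box v\|_{L^2}\lesssim\|v\|_{H^1(U_j)}$, estimates \eqref{mult2} and \eqref{mult3} give
\begin{equation}\label{localmorawetz}
\int_{U_j}\langle\Box v,\zeta_j\cM_jw_j\rangle\le C\|v\|_{H^1(U_j)}^2.
\end{equation}

Let $\mathcal J$ be a finite set of such indices. No constant below depends on $\mathcal J$. Put
\[
X=\sum_{j\in\mathcal J}\zeta_j^2X_j,\qquad
\psi=\sum_{j\in\mathcal J}\bigl(\zeta_j^2\psi_j+\zeta_jX_j\cdot D\zeta_j\bigr),\qquad
b=\sum_{j\in\mathcal J}\zeta_j^2b_j,
\]
so that $\sum_{j\in\mathcal J}\zeta_j\cM_jw_j=X\cdot Dv+\psi v$. These functions are bounded and compactly supported in the interior of $I^*\times\bR^3$. The sets $U_j$ have bounded overlap, so \eqref{mult1}, \eqref{mult2} and \eqref{local} imply \eqref{hyp}, as well as $\psi-\frac{\dv X}{\rho+1}\ge b-C$. Integrating by parts,
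\begin{align*}
\int_{I^*}\!\int_{\bR^3}\langle F(v),X\cdot Dv+\psi v\rangle
&=\int_{I^*}\!\int_{\bR^3}\Bigl(\psi-\frac{\dv X}{\rho+1}\Bigr)|v|^{\rho+1}\\
&\ge\int_I\!\int_{\bR^3}b|v|^{\rho+1}-C\cE.
\end{align*}
We sum \eqref{localmorawetz} over $\mathcal J$, insert the equation from \eqref{extension}, and estimate the forcing term by Lemma \ref{lem:forcing}. The result is
\[
\int_I\!\int_{\bR^3}b|v|^{\rho+1}\lesssim\cE+N^{\alpha-\sigma}\cK^\beta\cE+N^{-\sigma}\int_I\!\int_{\bR^3}b|v|^{\rho+1}.
\]
The last term is finite, and it can be absorbed when $N\ge N_0$.

On $I\times(j+[0,1]^3)$ with $j\in\mathcal J$, we have $b\ge b_j\gtrsim\Lambda^{-1}|v|^{1/2}$ by \eqref{mult1} and \eqref{local}. Letting $\mathcal J$ exhaust the indices with $w_j\not\equiv0$, we obtain
\[
\cK\lesssim\Lambda\bigl(1+N^{\alpha-\sigma}\cK^\beta\bigr).
\]
If $N^{\alpha-\sigma}\Lambda^\beta\le1$, this gives $\cK/\Lambda\lesssim1+(\cK/\Lambda)^\beta$. Since $\beta<1$ and $\cK<\infty$, we conclude that $\cK\lesssim\Lambda$.
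\end{proof}

\section{Proof of Theorem \ref{thm:morawetz}}\label{sec:morawetz}

\begin{proof}[Proof of Theorem \ref{thm:morawetz}]
Apply Lemma \ref{lem:morawetz} on $I=[0,T]$ with $v=u$, $z=0$, $C_0=1$ and $\sigma=\frac12$. Since $z=0$, we may take $N$ as large as we please, so the hypotheses of the lemma hold. It gives
\[
\int_0^T\!\!\int_{\bR^3}|u|^{\rho+\frac32}\le\cK\cE\le C(\rho,T)\,\cE^{1+\frac1{2(\rho+1)}}.
\]
By conservation of energy, $\cE\lesssim_T1+\|f_1\|_{L^2}^2+E(u)$.
\end{proof}

\end{document}
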